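\documentclass[aps,prl,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{physics}

\begin{document}

\title{Singlet Pathway to the Ground State of Polar Molecules without Stretched States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singlet pathway to the ground state of bi-alkali molecules relies on stretched nuclear spins and circularly polarized light, which together isolate three levels. We prove, in a model containing the full hyperfine manifolds, that neither is needed. Starting from any $s$-wave Feshbach state, explicit phase-shaped pulses reach any ground hyperfine level contained in its singlet admixture, whatever the hyperfine structure of the excited state. For a long duration $T$ the transfer error is $\Lambda/T$, with $\Lambda$ given by the perimeter of an ellipse. If the target carries at least two thirds of the singlet weight, no pulses with the same peak Rabi frequencies have a smaller coefficient. If it is merely the largest component, $\Lambda$ is optimal within a factor $\pi^2/8$. This opens the pathway to the lowest entrance channels of alkali mixtures. For ${}^{6}\mathrm{Li}{}^{40}\mathrm{K}$ we predict a direct route to the lowest hyperfine level, with a loss only one third above the minimum for an ideal three-level system.
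\end{abstract}

\maketitle

Ultracold polar molecules are used in quantum simulation, quantum information and controlled chemistry \cite{Gregory2026}. These applications call for molecules in one hyperfine level of the rovibrational ground state. Such samples are usually made from Feshbach molecules by stimulated Raman adiabatic passage (STIRAP) \cite{Ni2008,Vitanov2017}. With laser phase noise suppressed, an efficiency of $98.7(1)\%$ has been measured for RbCs, limited by the available intensity \cite{Maddox2024}. Additional hyperfine levels complicate the transfer. A dark state exists only if the pump and Stokes couplings to the excited levels are proportional \cite{Vitanov1999}, and extra levels cause loss or interference \cite{Seesselberg2018,Liu2019}. Yang \textit{et al.} \cite{Yang2020} avoided this problem for the unresolved $\mathrm{A}^1\Sigma^+$ state of ${}^{6}\mathrm{Li}{}^{40}\mathrm{K}$. They chose a Feshbach state whose singlet part has stretched nuclear spins, so that $\sigma^-$ light couples only three levels. He \textit{et al.} \cite{He2024} reached $96(4)\%$ on this pathway and identified polarization impurity as a source of loss. The stretched state, however, fixes the final hyperfine level and excludes most Feshbach resonances. Theory has likewise concentrated on three levels, where optimal transfer is well understood \cite{Wang2016,Stefanatos2022,Laforgue2022,Cen2025}. Extensions treat chains of levels \cite{Yuan2012,Dong2026} or nondegenerate intermediate states driven by many fields \cite{Gong2004}. To our knowledge, the smallest possible loss has not been found for transfer through an unresolved manifold when no dark state leads to the target.

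In this Letter we determine that loss and use the result to remove the need for stretched states. The closest earlier result is the limit of Wang, Yan and Chesi \cite{Wang2016} for three levels. With excited-state decay rate $\Gamma$, peak pump and Stokes Rabi frequencies $P$ and $S$, and duration $T$, their leading scattering loss is $\Lambda_0/T$, where
\begin{equation}
\Lambda_0=4\Gamma\left(P^{-2}+S^{-2}\right).
\label{eq:L0}
\end{equation}
We show that the $1/T$ law survives in the full hyperfine manifold, and that nuclear spins and polarizations enter our coefficient through a single overlap. Our pulses belong to the familiar family of far-detuned Raman pulses, which He \textit{et al.} also applied to the stretched state \cite{He2024}. What is new is their optimal phase profile and a matching limit that holds for all pulses, resonant or detuned. The work is theoretical, and complete proofs are given in the Supplemental Material.

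We consider an $s$-wave Feshbach state with amplitude $a$, all hyperfine levels of $\mathrm{X}^1\Sigma^+\ket{v''=0,N''=0}$ with amplitude vector $g$, and all levels of $\mathrm{A}^1\Sigma^+\ket{v',N'=1}$ with amplitude vector $e$. The vector $g$ lies in the nuclear-spin space. The vector $e$ lies in the product of this space with the three rotational sublevels. The electric dipole operator does not act on spins. Hence the pump couples the Feshbach state to $p=\epsilon_P\otimes\chi$, and the Stokes beam couples $g$ to $Vg=\epsilon_S\otimes g$. Here $\epsilon_{P,S}$ are the unit polarization vectors. The unit vector $\chi$ is the nuclear-spin state of the singlet admixture, with each channel weighted by its radial transition integral. In the rotating-wave approximation and with $\hbar=1$,
\begin{align}
i\dot a&=\tfrac12\Omega_P^*\braket{p}{e},\nonumber\\
i\dot g&=H_g\,g+\tfrac12\Omega_S^*V^\dagger e,\label{eq:model}\\
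i\dot e&=(H_e-\tfrac i2\Gamma)e+\tfrac12(\Omega_P\,a\,p+\Omega_SVg).\nonumber
\end{align}
Initially $a=1$ and $g=e=0$. The constant Hermitian matrix $H_e$ is arbitrary, so it may contain any hyperfine and Zeeman interactions. The eigenstates $\ket{j}$ of $H_g$ are assumed to have distinct energies $\omega_j$, as is generic in a magnetic field. The target is $\ket{0}$, with $\omega_0=0$, and the efficiency is $\eta=|g_0(T)|^2$. Spontaneous emission counts as loss.

The pulses $\Omega_{P,S}(t)$ are arbitrary measurable complex functions with $|\Omega_P|\le P$ and $|\Omega_S|\le S$. All detunings, chirps and sidebands are thereby included. We write $\eta_*(T)$ for the supremum of $\eta$ over these pulses. The relevant overlap is
\begin{equation}
w=w_Iw_\epsilon,\quad w_I=|\chi_0|^2,\quad w_\epsilon=|\braket{\epsilon_P}{\epsilon_S}|^2,
\end{equation}
where $\chi_j=\braket{j}{\chi}$. We set $s=V\ket{0}$ and choose phases such that $\braket{p}{s}=\sqrt w$. The scheme of Ref.~\cite{Yang2020} has $w=1$. For $w<1$ the dark-state argument fails. With both beams on, the driving term in the last line of Eq.~(\ref{eq:model}) can cancel only if the polarizations agree and $g\propto\chi$. A passage that follows the dark state therefore ends in the superposition $\chi$, with only the fraction $w_I$ in the target.

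To state the result, we define for $\alpha,\beta\ge0$ and $0\le x\le1$
\begin{align}
R&=\sqrt{(\alpha^2+\beta^2)^2-4x\alpha^2\beta^2},\nonumber\\
\lambda_\pm&=\tfrac12(\alpha^2+\beta^2\pm R).
\label{eq:lambda}
\end{align}
Unless stated otherwise, the arguments are $\alpha=P\cos\theta$, $\beta=S\sin\theta$ and $x=w$. Let
\begin{equation}
\Lambda=\frac{4\Gamma\ell^2}{wP^2S^2},\qquad
\ell=\int_0^{\pi/2}\!\sqrt{\lambda_+}\,d\theta .
\label{eq:Lambda}
\end{equation}
Since $2\sqrt{\lambda_+}=|\alpha p+\beta s|+|\alpha p-\beta s|$, the length $4\ell$ is the perimeter of the ellipse with conjugate semi-diameters $Pp$ and $Ss$. For $w=1$ one has $\lambda_+=\max(\alpha^2,\beta^2)$, which gives $\ell^2=P^2+S^2$ and $\Lambda=\Lambda_0$. In general $\max(\alpha^2,\beta^2)\le\lambda_+\le\alpha^2+\beta^2$. With the Cauchy--Schwarz inequality this yields
\begin{equation}
\frac{\Lambda_0}{w}\le\Lambda<\frac{\pi^2}{8}\,\frac{\Lambda_0}{w}.
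\label{eq:sandwich}
\end{equation}

\textit{Theorem.} Fix the parameters of Eq.~(\ref{eq:model}), with $\Gamma,P,S,w>0$, and let $T\to\infty$.

(a) For $w<1$, the pulses of Eqs.~(\ref{eq:pulses})--(\ref{eq:opt}) give
\[
1-\eta=\Lambda/T+O(T^{-2}).
\]
They leave a population $O(T^{-2})$ in the other hyperfine levels. For $w=1$, pulses of the same form give coefficients arbitrarily close to $\Lambda$.

(b) If $w_I\ge2/3$, this is optimal among all pulses:
\begin{equation}
\lim_{T\to\infty}T\,[1-\eta_*(T)]=\Lambda .
\label{eq:main}
\end{equation}

(c) If $|\chi_0|\ge|\chi_j|$ for all $j$, then $\liminf T(1-\eta_*)\ge\Lambda_0/w$. For every target, $\liminf T(1-\eta_*)\ge4\Gamma(w^{-1}P^{-2}+S^{-2})$.

By Eq.~(\ref{eq:sandwich}), part (c) shows that our pulses are within a factor $\pi^2/8\approx1.23$ of the optimum whenever the target is the largest component. If the pump is the weaker transition, $P\le S$, they are within a factor $\pi^2/4$ for every target. The exact optimum for $w_I<2/3$ is left open.

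Both beams stay at full intensity, and only their phases are shaped:
\begin{equation}
\Omega_P=Pe^{i(\Phi-\phi_a)},\qquad
\Omega_S=-Se^{i(\Phi-\phi_b-\varphi)}.
\label{eq:pulses}
\end{equation}
Let $\theta$ increase from $0$ to $\pi/2$, and write $\cos\varphi=\alpha\beta\,\sigma(\theta)$ with $0<\varphi<\pi$. The phases $\Phi,\phi_a,\phi_b$ start at zero and obey
\begin{align}
\dot\Phi&=\Delta=\frac{\sqrt w\,PS\sin\varphi}{4\dot\theta},\nonumber\\
\dot\phi_a&=\frac{P^2}{4\Delta}\left(1-\sqrt w\,\beta^2\sigma\right),\label{eq:phases}\\
\dot\phi_b&=\frac{S^2}{4\Delta}\left(1-\sqrt w\,\alpha^2\sigma\right).\nonumber
\end{align}
Thus $\Delta$ is the one-photon detuning, and the target population is close to $\sin^2\theta$. The optimal choice is
\begin{equation}
\sigma=\frac{\sqrt w}{\lambda_+},\qquad
\dot\theta=\frac{\ell}{T\sqrt{\lambda_+}},
\label{eq:opt}
\end{equation}
for which $\Delta=PST\sqrt{wR}/(4\ell)$. The phase $\varphi$ makes the two excitation amplitudes cancel in part, which retains some of the protection of a dark state. The other ground levels are off two-photon resonance. The design does not use $H_e$, so the excited hyperfine structure need not be known. The choice $\sigma=0$ with constant $\dot\theta$ is the ordinary Raman $\pi$ pulse with compensated light shifts. Its coefficient is the right-hand side of Eq.~(\ref{eq:sandwich}), so it is never optimal. Table~\ref{tab:loss} compares the two.

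The limit (\ref{eq:main}) has a simple origin. Divide the excited manifold into a part assigned to the Feshbach state and a part assigned to the ground state. All transferred population must cross this division. The crossing rate is bounded by $|e|$ times the strength with which each beam reaches the opposite part. Finding the tightest division is Helstrom's problem of discriminating two nonorthogonal states \cite{Helstrom1976}, and it bounds the rate by $|e|\sqrt{\lambda_-}$. A given rate therefore requires a minimum excited population. A pulse could try to evade this by populating other ground levels, which at times increases the overlap of $g$ with $\chi$. We show that for $w_I\ge2/3$ the precession of the nuclear spins removes this gain on average.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Case & $\sqrt w$ & Eq.~(\ref{eq:Lambda}) & $\pi$ pulse\\
\hline
Stretched, $\epsilon_P=\epsilon_S$ & 1 & 8 & 9.9\\
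Stretched, impure $\sigma^-$ & 0.96 & 9.0 & 10.7\\
LiK, lowest level & 0.90 & 10.6 & 12.2\\
Two equal components & $1/\sqrt2$ & 18.3 & 19.7\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:loss}Leading transfer error in units of $\Gamma/(\Omega^2T)$ for $P=S=\Omega$. Here $\ell=\Omega(1+\sqrt w)^{1/2}E(m)$, where $E$ is the complete elliptic integral of the second kind with parameter $m=2\sqrt w/(1+\sqrt w)$. In the first three rows Eq.~(\ref{eq:Lambda}) is the optimum. In the last row the optimum is at least 16.}
\end{table}

For a stretched state, the theorem shows that circular polarization is unnecessary. Any polarization shared by the two beams gives the ideal coefficient $\Lambda_0$, although several excited hyperfine levels are then coupled. Suppose instead that each beam carries $2\%$ of its power in unwanted polarizations, about the level reported in Ref.~\cite{He2024}. Then $\sqrt{w_\epsilon}\ge0.98-0.02=0.96$. With pulses adapted to the actual overlap, the loss rises by at most $13\%$ of its ideal value and still falls as $1/T$.

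We now select a Feshbach state that leads to the lowest hyperfine level of ${}^{6}\mathrm{Li}{}^{40}\mathrm{K}$. The nuclear $g$ factors are $0.822$ and $-0.324$ \cite{Aldegunde2017}, so at the Feshbach fields this level is $\ket{m_{I,\mathrm{Li}},m_{I,\mathrm{K}}}=\ket{1,-4}$. The stretched pathway ends in $\ket{-1,-4}$, from which further steps such as microwave transfer \cite{Ospelkaus2010} would be needed. Our target has total projection $M=-3$. A resonance with this $M$ was observed at $15.95\,$mT for lithium in $\ket{F,m_F}=\ket{\frac12,\frac12}$ and potassium in $\ket{\frac92,-\frac72}$ \cite{Wille2008}. Its calculated width is $0.045\,$mT, compared with $0.025\,$mT for the resonance used in Ref.~\cite{Yang2020}. From the asymptotic-bound-state model of Ref.~\cite{Wille2008} we estimate a singlet fraction of $50\%$ and
\begin{equation}
\chi\approx0.90\ket{1,-4}+0.14\ket{0,-3}-0.41\ket{-1,-2}.
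\label{eq:chi}
\end{equation}
The singlet fraction is close to the $52\%$ of the stretched state, so the same laser power gives nearly the same $P$. The weight $w_I\approx0.81$ lies in the range where our pulses are optimal.

For equal polarizations and $P=S=\Omega$ this gives $\Lambda=10.6\,\Gamma/\Omega^2\approx1.33\,\Lambda_0$. With the values $\Gamma=2\pi\times6\,$MHz and $\Omega=2\pi\times4\,$MHz used in Ref.~\cite{He2024}, we find $\Lambda=0.63\,\mu$s. The leading error at $T=100\,\mu$s is then $0.63\%$, and $\Delta/2\pi$ varies between $1.0$ and $1.5\,$GHz. This detuning far exceeds $\Gamma$, $\Omega$ and the excited hyperfine structure. It is also far below the $52\,$GHz spacing to $N''=2$ and the terahertz vibrational spacings \cite{Yang2020}, as the model requires. The other two components of Eq.~(\ref{eq:chi}) are detuned by $139$ and $279\,$kHz. Their population in first order, from Eq.~(\ref{eq:y1}), stays below $10^{-4}$.

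These figures are leading-order values for scattering loss. They omit laser noise, field drifts and the decay of the Feshbach state. Like a $\pi$ pulse, and unlike STIRAP, the sequence needs calibrated, uniform intensities and a two-photon detuning controlled to well within $1/T$. It is therefore best suited to small samples or optical tweezers.

The result also widens the range of species and resonances. A stretched singlet component requires $|M|=I_1+I_2$, where $I_{1,2}$ are the nuclear spins. For two atoms with normal hyperfine ordering, as in LiCs, LiRb or ${}^{39}$KCs, the lowest entrance channel has $M=I_1+I_2-1$. It is therefore closed to the stretched scheme. Its singlet part has just two components, $\ket{I_1,I_2-1}$ and $\ket{I_1-1,I_2}$, so one ground level has $w_I\ge1/2$. The same counting applies to the lowest channel of ${}^{6}\mathrm{Li}{}^{40}\mathrm{K}$, which has $M=-4$. By Eq.~(\ref{eq:sandwich}), every $s$-wave Feshbach state with singlet admixture in these channels can be transferred to a single hyperfine level with $\Lambda<2.5\,\Lambda_0$.

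In conclusion, the singlet pathway does not require an ideal three-level system. A nonzero overlap $w$ is enough to reach a single hyperfine level with an error that vanishes as $1/T$. Equation~(\ref{eq:Lambda}) gives the cost of additional spin components and of mismatched polarizations. When the target carries two thirds of the singlet weight, no shaping of the two laser pulses can lower it.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

We first compute the error of the phase-shaped pulses, which proves part (a) of the theorem. We then derive the limits (b) and (c) for arbitrary pulses. Finally, we evaluate the singlet composition of the ${}^{6}\mathrm{Li}{}^{40}\mathrm{K}$ Feshbach state. Both proofs use the population balance that follows from Eq.~(\ref{eq:model}),
\begin{equation}
|a|^2+|g|^2+|e|^2=1-\Gamma\int_0^t|e|^2\,dt' .
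\label{eq:norm}
\end{equation}

\subsection{Error of the phase-shaped pulses}

As in inverse engineering (see, e.g., Ref.~\cite{Laforgue2022}), the pulses are built around a prescribed trajectory. Let $\theta$ be a fixed smooth function of $t/T\in[0,1]$ with positive derivative. Let $\sigma$ be smooth, with $|\alpha\beta\sigma|<1$. By Eq.~(\ref{eq:phases}), the quantities $\varphi$, $\phi_a$, $\phi_b$ and $\Delta/T$ are then fixed smooth functions of $t/T$, and $\Delta/T$ is bounded away from zero.

We remove the factor $e^{i\Phi}$ from $e$ and write $y=(a,g)$. Equation~(\ref{eq:model}) becomes
\begin{equation}
i\dot y=H_gy+\tfrac12B^\dagger e,\qquad i\dot e=Ke+\tfrac12By .
\label{eq:frame}
\end{equation}
Here $H_g$ acts as zero on $a$, $K=\Delta+H_e-i\Gamma/2$, and
\[
By=Pe^{-i\phi_a}a\,p-Se^{-i(\phi_b+\varphi)}Vg .
\]
The prescribed trajectory is
\begin{align*}
y^{(0)}&=\left(e^{i\phi_a}\cos\theta,\;e^{i\phi_b}\sin\theta\ket{0}\right),\\
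e^{(0)}&=-\frac{By^{(0)}}{2\Delta}=-\frac{\alpha p-\beta e^{-i\varphi}s}{2\Delta}.
\end{align*}
For this trajectory, the $a$ and $g_0$ components of the first equation in (\ref{eq:frame}) read
\begin{align*}
\dot\phi_a\cos\theta+i\dot\theta\sin\theta&=\frac{P}{4\Delta}\left(\alpha-\sqrt w\,\beta e^{-i\varphi}\right),\\
\dot\phi_b\sin\theta-i\dot\theta\cos\theta&=\frac{S}{4\Delta}\left(\beta-\sqrt w\,\alpha e^{i\varphi}\right).
\end{align*}
Both hold exactly by Eq.~(\ref{eq:phases}). To account for the other ground levels and for $H_e$ and $\Gamma$, we define
\begin{align}
y^{(1)}&=-\sum_{j\ne0}\frac{\ket{j}\!\bra{j}}{2\omega_j}\,B^\dagger e^{(0)},\label{eq:y1}\\
\bar y&=y^{(0)}+y^{(1)},\qquad \bar e=-\tfrac12K^{-1}B\bar y .\nonumber
\end{align}
Explicitly, $|y^{(1)}_j|=\sqrt{w_\epsilon}\,S\alpha|\chi_j|/(4\Delta|\omega_j|)$.

All of the following estimates are uniform in $t$. We have $K^{-1}=\Delta^{-1}+O(T^{-2})$ and $dK^{-1}/dt=-\dot\Delta K^{-2}=O(T^{-2})$. Hence $y^{(1)}$ and $\bar e$ are $O(T^{-1})$, their time derivatives are $O(T^{-2})$, and $\bar e-e^{(0)}=O(T^{-2})$. Inserting $(\bar y,\bar e)$ into Eq.~(\ref{eq:frame}) leaves the residuals
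\[
r_y=i\dot y^{(1)}+\tfrac12B^\dagger(e^{(0)}-\bar e),\qquad r_e=i\dot{\bar e},
\]
so that $r=(r_y,r_e)=O(T^{-2})$.

Let $D=(D_y,D_e)=(y-\bar y,\,e-\bar e)$ be the deviation of the exact solution. It obeys Eq.~(\ref{eq:frame}) with the source $-r$, and $D(0)=O(T^{-1})$. The homogeneous evolution does not increase the norm. Therefore
\[
|D(t)|\le|D(0)|+\int_0^T|r|\,dt=O(T^{-1}).
\]
Integrating $d|D|^2/dt\le-\Gamma|D_e|^2+2|r||D|$ then gives $\int_0^T|D_e|^2dt=O(T^{-2})$.

For the cross term we use $KD_e=i\dot D_e-\frac12BD_y+r_e$ and put $z=(K^{-1})^\dagger\bar e$. Then
\[
\int_0^T\!\braket{\bar e}{D_e}dt=\int_0^T\!\langle z|\,i\dot D_e-\tfrac12BD_y+r_e\rangle\,dt .
\]
Since $z=O(T^{-2})$ and $\dot z=O(T^{-3})$, the first term is $O(T^{-3})$ after integration by parts. The other two are $O(T^{-2})$ and $O(T^{-3})$. It follows that $\int|e|^2dt=\int|e^{(0)}|^2dt+O(T^{-2})$.

At $t=T$ all amplitudes except $g_0$ are $O(T^{-1})$. Equation~(\ref{eq:norm}) therefore yields
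\begin{align}
1-\eta&=\frac{4\Gamma}{wP^2S^2}\int_0^T\dot\theta^2f\,dt+O(T^{-2}),\label{eq:functional}\\
f&=\frac{\alpha^2+\beta^2-2\sqrt w\,\alpha\beta\cos\varphi}{\sin^2\varphi}.\nonumber
\end{align}

For $w<1$ we have $R^2\ge(1-w)(\alpha^2+\beta^2)^2>0$, so the choice (\ref{eq:opt}) is smooth. Using $\lambda_+\lambda_-=w\alpha^2\beta^2$, we find $\sin^2\varphi=R/\lambda_+>0$. The numerator of $f$ is $\alpha^2+\beta^2-2\lambda_-=R$. Thus $f=\lambda_+$ and $\dot\theta^2f=\ell^2/T^2$, and the leading term of Eq.~(\ref{eq:functional}) is $\Lambda/T$.

For $w=1$ we take $\sigma$ and $\theta$ from Eq.~(\ref{eq:opt}) evaluated at some $w'<1$, and keep $w=1$ in Eq.~(\ref{eq:phases}). Since $\cos\varphi\ge0$, we have $f\le\lambda_+(w')$. The coefficient is then at most $4\Gamma\ell(w')^2/(PS)^2$, which tends to $\Lambda_0$ as $w'\to1$. This proves (a).

Equation~(\ref{eq:functional}) also covers the ordinary $\pi$ pulse. With $\varphi=\pi/2$ and $\dot\theta=\pi/(2T)$ it gives the coefficient $\pi^2\Lambda_0/(8w)$.

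\subsection{Limit for arbitrary pulses}

Let $\mathcal E=\int_0^T|e|^2dt$. By Eq.~(\ref{eq:norm}), $1-\eta\ge\Gamma\mathcal E$. It suffices to consider sequences of pulses with $T\to\infty$ and $T(1-\eta)$ bounded. We fix a smoothing parameter $\zeta>0$. The letter $C$ denotes constants that may depend on $\zeta$, on the model parameters and on this bound, but not otherwise on $T$ or the pulses. In particular,
\begin{equation}
\mathcal E\le C/T,\qquad \int_0^T|e|\,dt\le\sqrt{T\mathcal E}\le C .
\label{eq:apriori}
\end{equation}

\subsubsection{Flux through the excited manifold}

In this section we set
\[
n=|g|^2,\qquad\alpha=P\sqrt{1-n},\qquad\beta=S\sqrt n ,
\]
so that $|\Omega_Pa|\le\alpha$. On the excited manifold, define
\begin{align*}
G&=S^2\ket{Vg}\!\bra{Vg}-\alpha^2\ket{p}\!\bra{p},\\
X&=\tfrac12\left[1+G(G^2+\zeta^2)^{-1/2}\right].
\end{align*}
The operator $X$ is a smoothed version of Helstrom's projector \cite{Helstrom1976} and satisfies $0\le X\le1$. It is a smooth function of $g$ on the unit ball, and $|\dot g|\le\|H_g\|+S/2$. Hence $\|\dot X\|\le C$, however fast the pulses vary.

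The operator $G$ has rank at most two. Its two possibly nonzero eigenvalues $\mu$ have sum $\beta^2-\alpha^2$ and product $-\alpha^2\beta^2(1-x)$, where
\[
x(g)=w_\epsilon|\braket{\chi}{g}|^2/n .
\]
(At $n=0$ the value of $x$ is irrelevant.) The trace norm of $G$ is therefore $\|G\|_1=R(\alpha,\beta,x)$. Consequently,
\[
k(g)=\lambda_-(\alpha,\beta,x(g))=\tfrac12\left(\alpha^2+\beta^2-\|G\|_1\right)
\]
is a Lipschitz function of $g$. Since $\mu^2/\sqrt{\mu^2+\zeta^2}\ge|\mu|-\zeta$,
\begin{align}
&\alpha^2\langle p|X|p\rangle+S^2\langle Vg|1-X|Vg\rangle\nonumber\\
&\qquad=\beta^2-\Tr(XG)\le k(g)+\zeta .
\label{eq:helstrom}
\end{align}

From Eq.~(\ref{eq:model}) we obtain, for almost every $t$,
\begin{align*}
\frac{d}{dt}\big(n+\langle e|X|e\rangle\big)
&=\mathrm{Im}\,\langle e|X\Omega_Pap-(1-X)\Omega_SVg\rangle\\
&\quad+\langle e|\dot X+i[H_e,X]-\Gamma X|e\rangle .
\end{align*}
For any vectors $v_1$ and $v_2$, the Cauchy--Schwarz inequality gives
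\begin{align*}
&|\langle e|X|v_1\rangle|+|\langle e|1-X|v_2\rangle|\\
&\qquad\le|e|\sqrt{\langle v_1|X|v_1\rangle+\langle v_2|1-X|v_2\rangle}.
\end{align*}
Together with Eq.~(\ref{eq:helstrom}) this yields the flux bound
\begin{equation}
\frac{d}{dt}\big(n+\langle e|X|e\rangle\big)\le|e|\sqrt{k(g)+\zeta}+C|e|^2 .
\label{eq:flux}
\end{equation}

\subsubsection{Average over the nuclear-spin precession}

Let $w_I\ge2/3$ and $\kappa(n)=\lambda_-(\alpha,\beta,w)$. We claim that, for all $|g|\le1$ and $\tau>0$,
\begin{equation}
\frac1\tau\int_0^\tau k\!\left(e^{-iH_gt}g\right)dt\le\kappa(|g|^2)+\frac C\tau .
\label{eq:average}
\end{equation}
Write $g=\sqrt n\,c$ with $|c|=1$. Free precession conserves $n$, $\alpha$ and $\beta$. Along it,
\[
R(t)^2=R_0^2+4w_\epsilon\alpha^2\beta^2\left(1-|\braket{\chi}{c(t)}|^2\right),
\]
where $R_0=R(\alpha,\beta,w_\epsilon)$. In Lagrange's identity we keep only the pairs of indices that contain the target. This gives
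\[
1-|\braket{\chi}{c(t)}|^2\ge\sum_{j\ne0}d_j(t)^2,
\]
with $d_j(t)=|\chi_jc_0-\chi_0c_je^{-i\omega_jt}|$.

Each $d_j$ is periodic. Its average over $[0,\tau]$ differs from its mean $\bar d_j$ over one period by at most $C/\tau$. To bound $\bar d_j$ we need an elementary case of Weissler's inequality \cite{Weissler1980}. For $0\le\rho\le1$, Parseval's identity applied to $(1-\rho e^{i\xi})^{1/2}$ shows that
\[
\int_0^{2\pi}\!|1-\rho e^{i\xi}|\,\frac{d\xi}{2\pi}
=\sum_{l\ge0}\binom{1/2}{l}^{2}\rho^{2l}\ge1+\frac{\rho^2}{4}.
\]
The square of the left-hand side is thus at least $1+\rho^2/2$. Factoring the larger term out of $d_j$, we see that $\bar d_j^{\,2}$ is at least the larger squared modulus plus half the smaller. In either case,
\[
\bar d_j^{\,2}\ge|\chi_jc_0|^2+\tfrac12|\chi_0c_j|^2 .
\]
Summing over $j\ne0$ gives
\[
\sum_{j\ne0}\bar d_j^{\,2}\ge(1-w_I)|c_0|^2+\frac{w_I}{2}\left(1-|c_0|^2\right)\ge1-w_I .
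\]
The last step is the only place where $w_I\ge2/3$ is used.

Now $R(t)$ is at least the Euclidean norm of the vector with components $R_0$ and $2\sqrt{w_\epsilon}\,\alpha\beta\,d_j(t)$. The average of a norm is at least the norm of the average. Hence
\begin{align*}
\frac1\tau\int_0^\tau R\,dt&\ge\sqrt{R_0^2+4w_\epsilon\alpha^2\beta^2(1-w_I)}-\frac C\tau\\
&=R(\alpha,\beta,w)-\frac C\tau ,
\end{align*}
which is equivalent to Eq.~(\ref{eq:average}).

\subsubsection{Integration over the pulse}

The function $\kappa$ is nonnegative. It is also Lipschitz on $[0,1]$, because $R(\alpha,\beta,w)$ is the trace norm of $\beta^2\ket{s}\!\bra{s}-\alpha^2\ket{p}\!\bra{p}$, which is affine in $n$. Define
\begin{align*}
u(n)&=[\kappa(n)+\zeta]^{-1/2},\qquad U(n)=\int_0^nu(n')\,dn',\\
W&=U(n)+u(n)\langle e|X|e\rangle .
\end{align*}
Since $|du/dt|\le C$, Eq.~(\ref{eq:flux}) implies
\[
\dot W\le|e|\sqrt{F(g)}+C|e|^2,\qquad F(g)=\frac{k(g)+\zeta}{\kappa(|g|^2)+\zeta}.
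\]
We have $W(0)=0$ and $W(T)\ge U(\eta)$. Therefore
\begin{equation}
U(\eta)\le\left(\mathcal E\int_0^TF\,dt\right)^{1/2}+C\mathcal E .
\label{eq:CS}
\end{equation}

Divide $[0,T]$ into equal intervals $\mathcal I_i$ that start at $t_i$ and have a length $\tau$ of order $\sqrt T$. For $t\in\mathcal I_i$, Eq.~(\ref{eq:model}) gives
\[
\left|g(t)-e^{-iH_g(t-t_i)}g(t_i)\right|\le\frac S2\int_{\mathcal I_i}|e|\,dt' .
\]
The function $F$ is Lipschitz. By Eq.~(\ref{eq:average}), its average along free precession is at most $1+C/\tau$. Summing over the intervals and using Eq.~(\ref{eq:apriori}), we find
\[
\int_0^TF\,dt\le T+\frac{CT}{\tau}+C\tau\int_0^T|e|\,dt\le T+C\sqrt T .
\]
As $\eta\to1$ and $\mathcal E\to0$, Eq.~(\ref{eq:CS}) now gives $\liminf T\mathcal E\ge U(1)^2$. This holds for every $\zeta>0$. By monotone convergence,
\begin{equation}
\liminf_{T\to\infty}T(1-\eta_*)\ge\Gamma\left(\int_0^1\frac{dn}{\sqrt{\kappa(n)}}\right)^2 .
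\label{eq:general}
\end{equation}
We substitute $n=\sin^2\theta$ and $\kappa=w\alpha^2\beta^2/\lambda_+$. The integral equals $2\ell/(\sqrt w\,PS)$, so the right-hand side is $\Lambda$. Together with (a), this proves (b).

\subsubsection{Targets of smaller weight}

Suppose first that $|\chi_0|\ge|\chi_j|$ for all $j$. We have
\[
k=x\alpha^2\beta^2/\lambda_+\le x\min(\alpha^2,\beta^2).
\]
Because the $\omega_j$ are distinct, the average of $x$ along free precession is $w_\epsilon\sum_j|\chi_jc_j|^2+O(1/\tau)\le w+C/\tau$. Equation~(\ref{eq:average}), and with it Eq.~(\ref{eq:general}), thus holds for the Lipschitz function $\kappa=w\min(\alpha^2,\beta^2)$. Splitting the integral at $n=P^2/(P^2+S^2)$ gives
\begin{equation}
\int_0^1\frac{dn}{\min(P\sqrt{1-n},\,S\sqrt n)}=2\sqrt{P^{-2}+S^{-2}} .
\label{eq:minint}
\end{equation}
This yields the bound $\Lambda_0/w$.

For an arbitrary target we instead set $n=|g_0|^2$, with $\alpha$ and $\beta$ defined from $n$ as before. We take $X=\nu\ket{s}\!\bra{s}$, where
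\[
\nu=\frac12\left(1+\frac{\mu}{\sqrt{\mu^2+\zeta^2}}\right),\qquad\mu=\beta^2-w\alpha^2 .
\]
Up to a term bounded by $C|e|^2$, the derivative of $n+\langle e|X|e\rangle$ is
\[
\mathrm{Im}\left\{\braket{e}{s}\left[\nu\sqrt w\,\Omega_Pa-(1-\nu)\Omega_Sg_0\right]\right\}.
\]
This is at most $|e|\sqrt{\nu w\alpha^2+(1-\nu)\beta^2}\le|e|\sqrt{\kappa+\zeta}$, where now $\kappa=\min(w\alpha^2,\beta^2)$. The integration over the pulse applies with $F=1$ and again gives Eq.~(\ref{eq:general}). Equation~(\ref{eq:minint}), with $P$ replaced by $\sqrt w\,P$, completes the proof of (c).

\subsection{Singlet composition of the Feshbach state}

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lrrrc}
Atom & $m$ & $E_+$ (MHz) & $E_-$ (MHz) & $\cos\vartheta$\\
\hline
Li & $3/2$ & $299.57$ & & 1\\
Li & $1/2$ & $244.76$ & $-320.83$ & 0.9248\\
Li & $-1/2$ & $176.37$ & $-252.44$ & 0.8650\\
Li & $-3/2$ & & $-147.43$ & 1\\
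K & $-9/2$ & & $-794.96$ & 1\\
K & $-7/2$ & $900.15$ & $-757.29$ & 0.8731\\
K & $-5/2$ & $860.69$ & $-717.82$ & 0.7357\\
K & $-3/2$ & $819.13$ & $-676.27$ & 0.5855\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:atoms}Atomic levels at $15.95\,$mT. The upper level has electron spin up with probability $(1+\cos\vartheta)/2$. The lower level has spin down with the same probability.}
\end{table}

This section is a model estimate and is independent of the theorem. We use the asymptotic-bound-state model with unit radial overlap \cite{Wille2008},
\[
H=H_{\mathrm{Li}}+H_{\mathrm K}-E_1-(E_0-E_1)\Pi ,
\]
where $\Pi$ projects onto the electronic singlet. In frequency units the binding energies are $E_0=716\,$MHz and $E_1=425\,$MHz. The atomic hyperfine constants are $A_{\mathrm{Li}}=152.14\,$MHz and $A_{\mathrm K}=-285.73\,$MHz. The electron Zeeman splitting at $15.95\,$mT is $Z=447.0\,$MHz. Nuclear Zeeman terms are negligible on this scale.

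For an atomic projection $m$, the states $\ket{\uparrow,m-\frac12}$ and $\ket{\downarrow,m+\frac12}$ form a block with energies $E_\pm=-A/4\pm\rho/2$. Here $\rho>0$ and the mixing angle $\vartheta$ follow from
\[
\rho\cos\vartheta=Z+Am,\quad
\rho\sin\vartheta=A\sqrt{(I+\tfrac12)^2-m^2}.
\]
The values are listed in Table~\ref{tab:atoms}. At resonance the bound state lies at the entrance threshold, $E=-320.83-757.29=-1078.12\,$MHz.

Let $\mathcal R=(E+E_1-H_{\mathrm{Li}}-H_{\mathrm K})^{-1}$. The eigenvalue equation can be written as $\Psi=-(E_0-E_1)\mathcal R\,\Pi\Psi$. Hence $\chi\propto\Pi\Psi$ is an eigenvector of $Q_1=\Pi\mathcal R\Pi$ with eigenvalue $-1/(E_0-E_1)=-3.436\,\mathrm{GHz}^{-1}$. The singlet fraction is $[(E_0-E_1)^2\langle\chi|Q_2|\chi\rangle]^{-1}$, where $Q_2=\Pi\mathcal R^2\Pi$. In the basis $\ket{1,-4}$, $\ket{0,-3}$, $\ket{-1,-2}$, summation over the levels of Table~\ref{tab:atoms} gives
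\begin{align*}
Q_1&=\begin{pmatrix}-3.482&0.225&0\\0.225&-3.366&0.523\\0&0.523&-3.263\end{pmatrix}\mathrm{GHz}^{-1},\\
Q_2&=\begin{pmatrix}20.6&-1.1&0\\-1.1&24.1&-3.0\\0&-3.0&36.6\end{pmatrix}\mathrm{GHz}^{-2}.
\end{align*}
The middle eigenvalue of $Q_1$ is $-3.446\,\mathrm{GHz}^{-1}$. It meets the resonance condition to $0.3\%$, while the other two eigenvalues are more than $0.4\,\mathrm{GHz}^{-1}$ away. Its eigenvector is $(0.901,\,0.144,\,-0.410)$, which is Eq.~(\ref{eq:chi}). With $\langle\chi|Q_2|\chi\rangle\approx23.5\,\mathrm{GHz}^{-2}$, the singlet fraction is $0.50$. As a check, the same procedure for $M=-5$ at $21.56\,$mT reproduces the singlet fraction of $52\%$ in Ref.~\cite{Yang2020} to within two percentage points.

\end{document}
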